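\documentclass[aps,pra,preprint,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bc}{\boldsymbol{c}}

\begin{document}
\title{Exact projection in quasi-linear time for the Gross--Pitaevskii equation in an infinite rotating 2D Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the projected Gross--Pitaevskii equation for $N$ vortices and $M$ Landau levels in a quasi-periodic cell can be evaluated with no projection error in $O(MN\log MN)$ arithmetic operations. The existing method is approximate and needs at least of order $M^2N^2$ operations. Our starting point is that the square of the field occupies only $2M-1$ Landau levels of a doubled magnetic field. Since the fastest exact scheme calls for extended precision, we give two further schemes. One is exact, uniformly well conditioned and costs $O(MN(M+\log N))$. The other reaches any accuracy $\epsilon$ in a number of bit operations that is linear in $MN$ up to powers of $\log(MN/\epsilon)$. We also obtain an exact positive quadrature rule of product form for this basis, with fewer than $16M^2N^2$ nodes. For $N\geq3$ we prove that every exact positive rule needs at least $(1-o(1))M^2N^2$ nodes, so that quadrature cannot match the cost of our method.
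\end{abstract}
\maketitle

\section{Introduction}

A rotating Bose--Einstein condensate carries its angular momentum in quantized vortices, which order into a lattice at low temperature \cite{Cooper,Fetter}. How this lattice melts is still being investigated with classical field simulations \cite{Bereta}, and separating bulk behaviour from finite-size effects requires many vortices.

The projected Gross--Pitaevskii equation (PGPE) describes such a gas by keeping the single-particle modes below an energy cutoff \cite{Davis,cfield}. Its nonlinear term has to be projected onto these modes at every time step. In a harmonic trap this can be done exactly, because a product of four modes is a polynomial times a Gaussian and is integrated by a Gauss rule \cite{Dion,Blakie,Wright}.

The edge of the trap can be removed by working in a cell with quasi-periodic boundary conditions. Magnetic Fourier \cite{Mingarelli} and finite difference \cite{Wood} methods solve the unprojected equation in such a cell. Doran and Billam \cite{DB} implemented the PGPE there, using the lowest $M$ Landau levels of a cell with $N$ vortices. Having no exact quadrature rule for this basis, they sampled it on a $Q\times Q$ grid and assessed the resulting error numerically. Their transforms are dense matrices with $MNQ^2$ entries. As $Q^2\geq MN$ is needed to resolve the modes, each evaluation costs at least of order $M^2N^2$ operations. To our knowledge this remains the only method for the multi-level PGPE in this geometry. A recent Galerkin method in the same type of basis treats a linear problem through explicit matrix elements \cite{Lainez}.

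The closest exact result is due to Haldane \cite{Haldane}, who showed that overlaps within one Landau level are finite sums over $N^2$ lattice points. That formula underlies the lattice Monte Carlo method of Ref.~\cite{Wang}, but it does not cover fields that mix levels. More generally, the norm on a function space of dimension $D$ can always be discretized exactly with $D^2$ positive weights \cite{BKPSU}, and some specially constructed spaces need this many \cite{Bartel}. Other spaces, such as Fourier bases, need only $D$. These results do not decide how many nodes the Landau levels require.

In this work we remove the projection error and reduce the cost to quasi-linear in the number of modes. Table~\ref{tab} summarizes the schemes. We also determine the size of the smallest exact positive quadrature rule, asymptotically to within a factor of 16. All results are analytical, and we report no simulations. As is usual for the fast Fourier transform (FFT), constants that do not depend on the field are tabulated in advance and excluded from operation counts. We use throughout that Fourier transforms, convolutions and Toeplitz products of any length $L$ cost $O(L\log L)$ \cite{Bluestein}.

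\begin{table}[b]
\caption{Cost of one evaluation of the nonlinear term. Here $\Lambda=\log(2MN/\epsilon)$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Method & Projection & Operations & Arithmetic\\ \hline
Ref.~\cite{DB} & approximate & $MNQ^2\geq M^2N^2$ & stabilized products\\
Sec.~\ref{sec:exact} & exact & $O(MN\log 2MN)$ & extended precision\\
Sec.~\ref{sec:stable} & exact & $O(MN(M+\log N))$ & well conditioned\\
Sec.~\ref{sec:bits} & error $\epsilon$ & $O(N(M+\Lambda)\Lambda^2)$ & $O(\Lambda)$ bits
\end{tabular}
\end{ruledtabular}
\end{table}

The paper is organized as follows. Section~\ref{sec:pgpe} sets up the PGPE and identifies the space that contains the square of the field. Section~\ref{sec:exact} gives the main result, the exact quasi-linear method. In Sec.~\ref{sec:grid} we bound the projection error of a grid and construct the two schemes suited to limited precision. Section~\ref{sec:quad} concerns exact quadrature. The longer estimates are proved in the appendices.

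\section{Rotating Projected Gross--Pitaevskii Equation}
\label{sec:pgpe}

\subsection{Basis Functions}

We measure lengths in units of the magnetic length. A rectangular cell with $N$ vortices then has sides satisfying $L_xL_y=2\pi N$. We write $d=L_x/N=2\pi/L_y$ and $\kappa=L_x/L_y$.

We shall need both the physical field strength, $B=1$, and its double, $B=2$. In the Landau gauge the boundary conditions are
\begin{equation}
F(x+L_x,y)=e^{iBL_xy}F(x,y),\qquad F(x,y+L_y)=F(x,y).
\label{bc}
\end{equation}
The Landau-level functions obeying them are
\begin{equation}
\phi^B_{n,k}=(\sqrt B L_x)^{1/2}\sum_{j\equiv k\ (\mathrm{mod}\ BN)}
\chi_n\big[\sqrt B\,(jd/B-x)\big]\,e^{ijdy},
\label{basis}
\end{equation}
where $k\in\mathbb Z_{BN}$ and $\chi_n$ are the normalized Hermite functions. They are orthonormal for the cell average $\langle F,G\rangle=(L_xL_y)^{-1}\iint\bar FG\,dx\,dy$. Indeed, the $y$ integral selects equal values of $j$, and the sum over $j$ extends the $x$ integral to the real line.

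Let $V_B$ be the span of the $\phi^B_{n,k}$ with $0\leq n<M_B$, where
\begin{equation}
M_1=M,\qquad M_2=2M-1 .
\end{equation}
The classical field is $\Psi=\sum c_{n,k}\phi^1_{n,k}\in V_1$, and the PGPE of Ref.~\cite{DB} is
\begin{equation}
i\frac{dc_{n,k}}{dt}=\big[\Gamma^2(n+\tfrac12)-1\big]c_{n,k}+\NL_{n,k}(\bc),
\qquad
\NL_{n,k}(\bc)=\langle\phi^1_{n,k},|\Psi|^2\Psi\rangle ,
\label{pgpe}
\end{equation}
with $\Gamma$ the ratio of the healing length to the magnetic length. The linear term is diagonal, so the whole task is to evaluate $\NL$.

\subsection{The Square of the Field}
\label{sec:square}

By Eq.~\eqref{basis}, $V_B$ consists of the functions
\begin{equation}
F=\sum_{j\in\mathbb Z}P_j(jd/B-x)\,e^{-B(jd/B-x)^2/2}\,e^{ijdy},
\label{form}
\end{equation}
where the $P_j$ are polynomials of degree less than $M_B$ and $P_{j+BN}=P_j$. Multiply two members of $V_1$, with polynomials $P_j$ and $P'_{j'}$, and put $J=j+j'$, $v=j-j'$ and $\xi=Jd/2-x$. This gives
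\begin{align}
\Psi\Psi'&=\sum_{J}R_J(\xi)\,e^{-\xi^2}e^{iJdy},\nonumber\\
R_J(\xi)&=\sum_{v\equiv J\ (\mathrm{mod}\ 2)}e^{-v^2d^2/4}\,
P_{(J+v)/2}\big(\xi+\tfrac{vd}2\big)\,P'_{(J-v)/2}\big(\xi-\tfrac{vd}2\big).
\label{product}
\end{align}
The sum converges to a polynomial of degree at most $2M-2$, and $R_{J+2N}=R_J$. Hence $\Psi\Psi'\in V_2$. This is the familiar separation of a pair into centre-of-mass and relative motion, used for instance for Cooper pairs in Landau levels \cite{MacDonald}. For $M=1$ it is the classical product formula for theta functions.

It follows that
\begin{equation}
\NL_{n,k}=\langle\phi^1_{n,k}\Psi,\Psi^2\rangle
\label{pair}
\end{equation}
is an inner product in $V_2$, a space of dimension less than $4MN$. We never need to represent $|\Psi|^2\Psi$ itself.

\section{Numerical Method for Exact Projection}
\label{sec:exact}

\subsection{Folded Representation}

We look for a finite representation in which products are easy to form. Expanding the Gaussian in Eq.~\eqref{form} gives
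\begin{equation}
F=e^{-Bx^2/2}\sum_jp_j(x)\,e^{jd(x+iy)},\qquad
p_j(x)=e^{-j^2d^2/2B}P_j(jd/B-x).
\end{equation}
The polynomials $p_j$ are fixed by the Fourier coefficients of $F$ in $y$. When two fields are multiplied, their sequences $p_j$ are convolved. These sequences are infinite, so for both values of $B$ we fold them modulo $2N$:
\begin{equation}
\tilde p_K(x)=\sum_{j\equiv K\ (\mathrm{mod}\ 2N)}p_j(x)=\sum_{r=0}^{M_B-1}\tilde p_{r,K}\,x^r,
\qquad K\in\mathbb Z_{2N}.
\end{equation}
All sums converge absolutely, and folding turns a convolution into a cyclic one. The folded array of $\Psi\Psi'\in V_2$ is therefore
\begin{equation}
\tilde q_{r,K}=\sum_{r'}\sum_{K'\in\mathbb Z_{2N}}\tilde p_{r',K'}\,\tilde p'_{r-r',K-K'} ,
\label{conv}
\end{equation}
which is a single two-dimensional convolution.

Folding would normally cause aliasing. Here it loses nothing, because all the terms folded together in $V_2$ derive from the same polynomial $P_K$, and that polynomial can be recovered.

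\subsection{Basis Transformation}

Let $A_B$ be the linear map from the coefficients $c_{n,k}$ of $F\in V_B$ to its folded array. Write $\chi_n(\xi)=\pi^{-1/4}e^{-\xi^2/2}h_n(\xi)$, so that
\begin{equation}
P_j(\xi)=Z_B\sum_nc_{n,j}h_n(\sqrt B\xi),\qquad Z_B=(B/\pi)^{1/4}L_x^{1/2},
\end{equation}
with the second index of $c$ read modulo $BN$. The Hermite generating function is
\begin{equation}
\sum_nh_n(\xi)\frac{t^n}{\sqrt{n!}}=e^{\sqrt2\,\xi t-t^2/2}.
\label{gen}
\end{equation}
It shows that the $x$ dependence factors out of the folded sum:
\begin{equation}
\sum_n\frac{t^n}{\sqrt{n!}}\sum_{j\equiv K\ (\mathrm{mod}\ 2N)}e^{-j^2d^2/2B}\,h_n\big[\sqrt B(jd/B-x)\big]
=e^{-\sqrt{2B}\,xt}\,\theta^B_K(t),
\end{equation}
where
\begin{equation}
\theta^B_K(t)=e^{-t^2/2}\sum_{j\equiv K\ (\mathrm{mod}\ 2N)}e^{-j^2d^2/2B+\sqrt{2/B}\,jdt}
=\sum_{l\geq0}\theta^B_{K,l}\,t^l .
\label{theta}
\end{equation}
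Comparing powers of $t$ and $x$, we find
\begin{equation}
(A_B\bc)_{r,K}=Z_B\frac{(-\sqrt{2B})^r}{r!}\sum_{n=r}^{M_B-1}\theta^B_{K,n-r}\,\sqrt{n!}\;c_{n,K}.
\label{forward}
\end{equation}
For each $K$ this is a triangular Toeplitz matrix between two diagonal matrices. The factorial scaling is the one used for fast Taylor shifts of polynomials \cite{Aho}.

The diagonal entry $\theta^B_{K,0}$ is a sum of positive terms, so $A_2$ is invertible. If $\sigma_{K,l}$ are the Taylor coefficients of $1/\theta^2_K(t)$, where the superscript denotes $B=2$, then
\begin{equation}
(A_2^{-1}\tilde q)_{n,K}=\frac1{Z_2\sqrt{n!}}\sum_{r=n}^{2M-2}\sigma_{K,r-n}\,\frac{r!}{(-2)^r}\,\tilde q_{r,K}.
\label{inverse}
\end{equation}
Thus $A_1$, $A_2^{-1}$ and their adjoints each amount to $2N$ Toeplitz products of length $O(M)$.

\subsection{PGPE Implementation}

Let $X$ denote the convolution \eqref{conv} with the array $A_1\bc$. If $f\in V_1$ has coefficients $\boldsymbol f$, then $f\Psi$ has coefficients $A_2^{-1}XA_1\boldsymbol f$ in the orthonormal basis of $V_2$. Inserting this on both sides of the inner product \eqref{pair} gives our main result.

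\begin{result}
\label{r1}
For all $M,N\geq1$ and every aspect ratio,
\begin{equation}
\NL(\bc)=A_1^\dagger X^\dagger(A_2^{-1})^\dagger A_2^{-1}XA_1\bc
\label{main}
\end{equation}
holds exactly. It can be evaluated in $O(MN\log2MN)$ arithmetic operations with $O(MN)$ stored numbers.
\end{result}

The count holds because each of the six factors consists of diagonal scalings and FFT convolutions on arrays of size $O(MN)$. The method has no spatial grid, and the sum over periodic images is not truncated during the evolution. That sum enters only through the $O(MN)$ constants $\theta^B_{K,l}$ and $\sigma_{K,l}$, which are tabulated once from the rapidly convergent series \eqref{theta}.

As a check, take $M=N=1$. The convolution \eqref{conv} gives $\tilde q_{0,K}=Z_1^2(\theta^2_{K,0})^2c^2$, and so
\begin{equation}
\NL=\frac{L_x}{\sqrt{2\pi}}\big[(\theta^2_{0,0})^2+(\theta^2_{1,0})^2\big]|c|^2c .
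\end{equation}
For a square cell the prefactor of $|c|^2c$ is $\sum_{j,j'}e^{-\pi(j^2+j'^2)}=1.18\ldots$, which is Abrikosov's constant for the square lattice.

Equation~\eqref{main} contains factorials, and $\theta^2_{K,0}$ can be exponentially small in $N$. We therefore expect it to require extended precision in large systems, and Result~\ref{r1} makes no claim about rounding errors. We address them next.

\section{Projection on a Spatial Grid}
\label{sec:grid}

\subsection{Projection Error}
\label{sec:error}

Let the grid be a lattice that contains the periods of the cell, with $n_g$ points per cell. Let $q_{\min}$ be the length of the shortest nonzero vector of its reciprocal lattice. We equip grid functions with the grid average as inner product, and let $T_B$ map the coefficients of $F\in V_B$ to its grid values. The method of Ref.~\cite{DB} approximates $\NL$ by $T_1^\dagger(|\psi|^2\psi)$, where $\psi=T_1\bc$.

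By Poisson summation, the Gram matrix $G_B=T_B^\dagger T_B$ satisfies
\begin{equation}
G_B-I=\sum_{\bq\neq0}\Pi_Be^{i\bq\cdot\br}\Pi_B .
\end{equation}
Here $\Pi_B$ projects onto $V_B$, and $\bq$ runs over the reciprocal lattice of the grid. Appendix~\ref{app:form} shows that, for both values of $B$,
\begin{equation}
\|\Pi_Be^{i\bq\cdot\br}\Pi_B\|\leq e^{-(|\bq|-q_*)^2/8}\quad\text{if}\quad|\bq|\geq q_*\equiv4\sqrt{2M-2}.
\label{formfactor}
\end{equation}

Suppose that $q_{\min}\geq q_*+s$ with $s\geq6$. By packing discs of diameter $q_{\min}$, the shell $jq_{\min}\leq|\bq|<(j+1)q_{\min}$ holds at most $16j+8$ lattice points. In this shell $|\bq|-q_*\geq js$. Therefore
\begin{equation}
\|G_B-I\|\leq\sum_{j\geq1}(16j+8)e^{-j^2s^2/8}\leq25e^{-s^2/8}\equiv\eta<\tfrac13 .
\label{gram}
\end{equation}
Applying this to Eq.~\eqref{pair} bounds the projection error by $\eta\|\Psi^2\|\sup\|f\Psi\|$, the supremum being over unit vectors $f\in V_1$. Grid functions obey $\|uv\|\leq\sqrt{n_g}\|u\|\|v\|$, so Eq.~\eqref{gram} also gives
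\begin{equation}
\|f\Psi\|^2\leq\tfrac32\,n_g\big(\tfrac43\big)^2\|f\|^2\|\bc\|^2 .
\end{equation}
Consequently
\begin{equation}
\big\|T_1^\dagger(|\psi|^2\psi)-\NL(\bc)\big\|\leq\eta\,\min\big\{\|\Psi\|_\infty^2\|\bc\|,\ 3n_g\|\bc\|^3\big\}.
\label{alias}
\end{equation}
For the $Q\times Q$ grid of Ref.~\cite{DB} this holds whenever $Q\geq(q_*+s)\max(L_x,L_y)/2\pi$. The resolution can thus be chosen in advance, without a numerical test.

\subsection{An Exact and Well-Conditioned Scheme}
\label{sec:stable}

The error can be removed altogether on the coarse grid with $s=6$. Any $F\in V_2$ is recovered from its grid values by $G_2^{-1}T_2^\dagger$. The exact inner product on $V_2$ is therefore the grid inner product with the matrix $W=T_2G_2^{-2}T_2^\dagger$ inserted, and Eq.~\eqref{pair} becomes
\begin{equation}
\NL(\bc)=T_1^\dagger\big[\bar\psi\;W(\psi^2)\big],\qquad\psi=T_1\bc .
\label{stable}
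\end{equation}
This differs from the formula of Ref.~\cite{DB} only by the factor $W$.

To make these matrices cheap, we choose a grid that is invariant under a group of commuting magnetic translations \cite{Zak}. The same device block-diagonalizes frame operators in Gabor analysis \cite{ZZ}, where lattice sampling with Hermite windows has also been studied \cite{GL}. For the rest of this section we assume $L_x,L_y\geq2$, which includes every square cell. Put $g=\lceil N/L_y\rceil$ and $\gamma=gL_y/N$, and let $\mathcal L$ be the lattice generated by
\begin{equation}
\boldsymbol e_1=(d,\gamma),\qquad\boldsymbol e_2=(0,L_y).
\end{equation}
It contains the period $(L_x,0)=N\boldsymbol e_1-g\boldsymbol e_2$. Its unit cell has area $2\pi$, so its reciprocal lattice is $\mathcal L$ rotated through a right angle.

The shortest nonzero vector of $\mathcal L$ has length $\lambda_0\geq1$. To see this, note first that $1\leq\gamma\leq\pi$: either $g=1$ and $\gamma=2\pi/L_x$, or $\gamma<2$. Now consider a nonzero vector $(jd,j\gamma-lL_y)$. If $j=0$, its length is at least $L_y$. If $0<|j|\gamma\leq L_y/2$, its second component has modulus at least $\gamma$. Otherwise its first component has modulus greater than $dL_y/2\gamma=\pi/\gamma$.

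We take the grid $\mathcal L/m$ with $m=\lceil(q_*+6)/\lambda_0\rceil$. Then Eq.~\eqref{gram} holds, $m^2=O(M)$ and $n_g=m^2N$. The magnetic translation
\begin{equation}
(S_BF)(x,y)=e^{-iBdy}F(x+d,y+\gamma)
\end{equation}
preserves the conditions \eqref{bc} and satisfies
\begin{equation}
S_B^N=(-1)^{Bg(N-1)},\qquad S_B\phi^B_{n,k}=e^{2\pi igk/N}\phi^B_{n,k-B}.
\end{equation}
Up to phases, it permutes the basis functions in $BM_B$ cycles of length $N$, and the grid values in $m^2$ cycles of length $N$. On each cycle it is diagonalized by a diagonal phase matrix and an FFT of length $N$, and each $N$th root of $(-1)^{Bg(N-1)}$ occurs once as an eigenvalue.

Since $T_B$ intertwines these two actions, in the eigenbases it splits into $N$ blocks of size $m^2\times BM_B$. Likewise $W$ splits into $N$ blocks of size $m^2\times m^2$. Applying any of them costs $O(m^2N\log N+M^2N)$.

\begin{result}
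\label{r2}
If $L_x,L_y\geq2$, Eq.~\eqref{stable} evaluates $\NL$ exactly on $O(MN)$ grid points, with $O(MN(M+\log N))$ operations and $O(M^2N)$ stored numbers. For all $M$ and $N$, the Gram matrices have condition number at most $2$, and $\|T_B\|^2\leq4/3$ and $\|W\|\leq3/2$.
\end{result}

The norm bounds follow from Eq.~\eqref{gram}, since the nonzero eigenvalues of $W$ are those of $G_2^{-1}$. Suppose that each of the five steps in Eq.~\eqref{stable} is performed with normwise relative error $\delta\leq1$. Each of the two pointwise products contributes at most a factor $\sqrt{n_g}$, so the total error is $O(n_g\delta\|\bc\|^3)$. Hence only $O(\log2MN)$ bits can be lost.

\subsection{Quasi-Linear Cost at Prescribed Accuracy}
\label{sec:bits}

Result~\ref{r2} is quadratic in $M$. If an arbitrarily small error is allowed, the cost becomes quasi-linear in both $M$ and $N$, even when the length of the numbers is counted.

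\begin{result}
\label{r3}
Let $L_x,L_y\geq2$, $0<\epsilon<1/2$ and $\Lambda=\log(2MN/\epsilon)$. Then $\NL(\bc)$ can be computed with error at most $\epsilon\|\bc\|^3$, using $O(N(M+\Lambda)\Lambda^2)$ operations on numbers of $O(\Lambda)$ bits.
\end{result}

We use Eq.~\eqref{alias} on a rectangular grid with $s=O(\sqrt\Lambda)$. The transform $T_1$ then reduces to $N$ one-dimensional Hermite sums and a set of FFTs. Fast Hermite transforms are known \cite{Leibon,Tygert}, although their stability is delicate \cite{Webb}. Appendix~\ref{app:fast} therefore gives a complete construction with the required control of precision.

\section{Exact Quadrature}
\label{sec:quad}

We now return to the missing quadrature rule of Ref.~\cite{DB}. We call a rule $\mathcal Q[f]=\sum_lw_lf(\br_l)$ \emph{exact} if it equals the cell average $\mathcal I[f]$ for every $f=\bar f_1\bar f_2f_3f_4$ with $f_1,\dots,f_4\in V_1$.

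\subsection{The Space of Integrands}

Let $\mathcal W$ be the span of the functions $\bar FG$ with $F,G\in V_2$. By Sec.~\ref{sec:square}, every integrand lies in $\mathcal W$. For $N\geq3$ the integrands span $\mathcal W$ (Appendix~\ref{app:span}).

For $u,v\in\mathbb Z$ let $e_{uv}=e^{i\bq\cdot\br}$, with $\bq=2\pi(u/L_x,v/L_y)$. Poisson summation of Eq.~\eqref{basis} gives
\begin{equation}
\overline{\phi^2_{0,k}}\,\phi^2_{0,k+v_0}=\sum_{u\in\mathbb Z}\ \sum_{v\equiv v_0\ (\mathrm{mod}\ 2N)}
e^{-i\pi uk/N}e^{-i\pi uv/2N}e^{-|\bq|^2/8}e_{uv}.
\end{equation}
A discrete Fourier transform in $k$ shows that these products have the same span as the functions
\begin{equation}
D_{u_0v_0}=\sum_{(u,v)\equiv(u_0,v_0)\ (\mathrm{mod}\ 2N)}e^{-i\pi uv/2N}e^{-|\bq|^2/8}e_{uv}.
\label{D}
\end{equation}

Higher levels are reached by differentiation. The covariant derivatives $\partial_x\pm i(\partial_y-2ix)$ act on the level index as $-2\hat a$ and $2\hat a^\dagger$ respectively. With $\partial_\pm=\partial_x\pm i\partial_y$, and suppressing the other labels, the product rule gives
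\begin{align}
\partial_+(\bar\phi_n\phi_{n'})&=2\sqrt{n+1}\,\bar\phi_{n+1}\phi_{n'}-2\sqrt{n'}\,\bar\phi_n\phi_{n'-1},\nonumber\\
\partial_-(\bar\phi_n\phi_{n'})&=2\sqrt{n'+1}\,\bar\phi_n\phi_{n'+1}-2\sqrt n\,\bar\phi_{n-1}\phi_{n'}.
\end{align}
By induction on the two level indices,
\begin{equation}
\mathcal W=\operatorname{span}\big\{\partial_+^a\partial_-^bD_{u_0v_0}:\ 0\leq a,b\leq2M-2\big\}.
\label{W}
\end{equation}

\subsection{A Product Rule of Gauss Type}

Because the doubled flux $2N$ is even, the phases in $D_{00}$ all equal one, and it factorizes:
\begin{equation}
D_{00}=\vartheta_{\beta_x}(2L_yx)\,\vartheta_{\beta_y}(2L_xy),\qquad
\vartheta_\beta(z)=\sum_{t\in\mathbb Z}e^{-\beta t^2+itz},
\end{equation}
where $\beta_x=\pi N/\kappa$ and $\beta_y=\pi N\kappa$. Appendix~\ref{app:gauss} provides at most $M_2$ nodes $z_l$ on the circle, with weights $\omega_l>0$, such that
\begin{equation}
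\sum_l\omega_l\,\vartheta_\beta^{(a)}(z_l)=\delta_{a0},\qquad0\leq a\leq2M_2-2=4M-4.
\label{gauss}
\end{equation}
In the $x$ direction we take $\beta=\beta_x$ and use the nodes $(z_l+2\pi p)/2L_y$, $0\leq p<2N$, with weights $\omega_l/2N$. We do the same in $y$, with $\beta_y$ and $L_x$, and form the product rule.

This rule annihilates $e_{uv}$ unless $u\equiv v\equiv0\pmod{2N}$. It therefore agrees with $\mathcal I$, both being zero, on all derivatives of every $D_{u_0v_0}$ other than $D_{00}$. The derivatives of $D_{00}$ in Eq.~\eqref{W} have order at most $4M-4$ in each variable, so they are integrated correctly by Eq.~\eqref{gauss}.

\begin{result}
\label{r4}
For all $M,N\geq1$ there is an exact product rule with positive weights and at most $2N(2M-1)$ nodes in each direction.
\end{result}

For $M=1$ this is Haldane's lattice sum \cite{Haldane} at flux $2N$. The total number of nodes equals the general bound $(\dim V_2)^2$ of Ref.~\cite{BKPSU}. The gain is the product structure, which reduces the search for nodes to two one-dimensional problems with $4M-3$ equations each.

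\subsection{Minimal Number of Nodes}

The quadratic size of this rule is unavoidable.

\begin{result}
\label{r5}
Fix $\kappa$ and $0<\lambda<1$. There is a constant $c>0$ such that, whenever $N\geq3$ and $MN$ is large enough, every exact rule with positive weights has more than $\lambda^2M^2N^2$ nodes. The same holds for complex weights with $\sum_l|w_l|\leq e^{cM^2N}$.
\end{result}

The idea is that $\mathcal W$ almost contains every plane wave with $|u|,|v|\leq\lambda MN$. Fix such a pair $(u_0,v_0)$. In Eq.~\eqref{D} put $\sigma=u/2N$, so that $q_x^2/8=\beta_x\sigma^2$ and $\sigma$ runs over $\sigma_0+\mathbb Z$ with $|\sigma_0|\leq\lambda M/2$. Exactly $M$ of these points lie in $[-M/2,M/2)$. Let $\ell$ be the polynomial of degree $M-1$ that equals one at $\sigma_0$ and vanishes at the other $M-1$.

Consider the $t$th point outside this interval, on either side, and suppose that $j$ of the inner points lie below $\sigma_0$. Lagrange's formula gives
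\begin{equation}
|\ell(\sigma)|\leq\frac{(t+M-1)!}{t!\,j!\,(M-1-j)!}=\binom{t+M-1}{t}\binom{M-1}{j}\leq2^{t+2M-2}.
\end{equation}
Also $|\sigma|\geq M/2+t-1$, so $\sigma^2-\sigma_0^2\geq(1-\lambda^2)M^2/4+(t-1)M$. Put $\beta=\min(\beta_x,\beta_y)$. Once $\beta M\geq\log4$, summing a geometric series gives
\begin{equation}
\sum_{\sigma\neq\sigma_0}|\ell(\sigma)|\,e^{-\beta_x(\sigma^2-\sigma_0^2)}
\leq2\cdot4^Me^{-(1-\lambda^2)\beta M^2/4}\equiv\tau .
\end{equation}
Since $\beta$ is proportional to $N$, we have $\tau\leq e^{-2cM^2N}$ for some $c>0$ and all large $MN$.

Construct $\ell'$ in the same way for $v$, and apply the operator $\ell(-i\partial_x/2L_y)\,\ell'(-i\partial_y/2L_x)$ to $D_{u_0v_0}$. The operator has total order $2M-2$, so the outcome lies in $\mathcal W$. After dividing by the coefficient of $e_{u_0v_0}$, we obtain $h\in\mathcal W$ with
\begin{equation}
\|h-e_{u_0v_0}\|_\infty\leq(1+\tau)^2-1\leq3\tau .
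\end{equation}
An exact rule has $\mathcal Q[h]=\mathcal I[h]$, and hence
\begin{equation}
\big|\mathcal Q[e_{u_0v_0}]-\mathcal I[e_{u_0v_0}]\big|\leq3\tau\Big(1+\sum_l|w_l|\Big).
\label{near}
\end{equation}
For positive weights, the case $u_0=v_0=0$ gives $\sum_lw_l\leq2$ when $MN$ is large. In either case, therefore, the right-hand side of Eq.~\eqref{near} is at most $6e^{-cM^2N}$.

Now form the matrix with entries $\mathcal Q[\bar e_{uv}e_{u'v'}]$, where $0\leq u,v,u',v'\leq\lambda MN$. Its dimension exceeds $\lambda^2M^2N^2$ and is at most $M^2N^2$. By Eq.~\eqref{near} it differs from the identity by at most $6M^2N^2e^{-cM^2N}<1$ in norm, so it has full rank. Each node contributes a matrix of rank at most one, which proves Result~\ref{r5}.

\section{Conclusion and Outlook}

We have shown that the PGPE in a quasi-periodic cell can be projected exactly in a number of arithmetic operations that is quasi-linear in the number of modes. The equation being integrated is then the PGPE itself, with its true energy and its full magnetic translation symmetry. Exactness is also available from a well-conditioned correction to the grid method of Ref.~\cite{DB}. For $N\geq3$ and fixed aspect ratio, the smallest exact positive quadrature rule has between $(1-o(1))M^2N^2$ and $16M^2N^2$ nodes. In contrast to the trapped gas, an efficient exact method for this geometry must therefore go beyond quadrature.

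We have not found one scheme that is at once exact, quasi-linear in $M$ and uniformly well conditioned. The sharp constant for quadrature is also open, and the practical crossover between the schemes can only be settled by implementing them. For studies of lattice melting with many vortices, Eq.~\eqref{stable} appears the natural starting point, since at fixed $M$ its cost grows only as $N\log N$.

\appendix

\section{Matrix Elements of a Plane Wave}
\label{app:form}

Here we prove Eq.~\eqref{formfactor}. Let $\bq=2\pi(u/L_x,v/L_y)$. Integrating over $y$ and unfolding the $x$ integral gives
\begin{equation}
\langle\phi^B_{n,k},e^{i\bq\cdot\br}\phi^B_{n',k'}\rangle
=\delta_{k,k'+v}\,e^{iq_xkd/B}\int_{\mathbb R}\chi_n(\xi)\,e^{-iq_x\xi/\sqrt B}\,\chi_{n'}\big(\xi-q_y/\sqrt B\big)\,d\xi ,
\end{equation}
with the Kronecker symbol taken modulo $BN$. This is a unitary matrix in $k$, tensored with an oscillator displacement of length $\Delta=|\bq|/\sqrt B$ restricted to the first $M_B$ levels. Conjugation by $e^{i\varphi\hat a^\dagger\hat a}$ preserves these levels and, up to a phase, turns the displacement into a translation by $\Delta$.

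Let $f$ and $g$ be unit vectors in these levels. For $t\geq0$, the Cauchy--Schwarz inequality gives
\begin{equation}
\Big|\int\bar f(\xi)\,g(\xi-\Delta)\,d\xi\Big|\leq e^{-t\Delta}\,\|e^{t\xi}f\|\,\|e^{-t\xi}g\|.
\end{equation}
Normal ordering gives $e^{2t\xi}=e^{t^2}e^{\sqrt2t\hat a^\dagger}e^{\sqrt2t\hat a}$. The operator $\hat a$ maps the first $M_B$ levels into themselves with norm $\sqrt{M_B-1}$, so
\begin{equation}
\|e^{t\xi}f\|^2=e^{t^2}\|e^{\sqrt2t\hat a}f\|^2\leq e^{t^2+2t\sqrt{2M_B-2}},
\end{equation}
and likewise for $g$. Minimizing over $t$, we obtain
\begin{equation}
\|\Pi_Be^{i\bq\cdot\br}\Pi_B\|\leq e^{-(|\bq|-q_B)^2/4B}\quad\text{for}\quad|\bq|\geq q_B=2\sqrt{2B(M_B-1)}.
\end{equation}
Since $q_2=q_*$ and $q_1=q_*/2$, Eq.~\eqref{formfactor} follows.

\section{Fast Transform at Prescribed Accuracy}
\label{app:fast}

Here we prove Result~\ref{r3}. Call an error \emph{negligible} if it is at most $e^{-C_0\Lambda}\|\bc\|$, for a prescribed constant $C_0$. Let $C$ be a sufficiently large constant, and set $s=P_0=C\sqrt\Lambda$ and $R=\lceil C\sqrt{M+\Lambda}\rceil$. Each truncation below makes an error $e^{-C'\Lambda}\|\bc\|$, where $C'$ grows at least linearly with $C$. It is subsequently multiplied by factors polynomial in $M$, $N$, $\Lambda$ and $C$, so it can be made negligible.

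\subsection{Reduction to Hermite Sums}

Take the rectangular grid with $Q_{x,y}=\lceil L_{x,y}(q_*+s)/2\pi\rceil$ points per side. It has $n_g=O(NR^2)$, and Eq.~\eqref{alias} bounds its projection error by $\epsilon\|\bc\|^3/2$. With $f_k=\sum_nc_{n,k}\chi_n$, the field at the point $(x_r,y_l)=(rL_x/Q_x,\,lL_y/Q_y)$ is
\begin{equation}
\Psi(x_r,y_l)=\sqrt{L_x}\sum_jf_{j\bmod N}(jd-x_r)\,e^{2\pi ijl/Q_y}.
\end{equation}
For fixed $k=j\bmod N$, the arguments $jd-x_r$ run once through the progression $kd+(L_x/Q_x)\mathbb Z$, which has $O(R)$ points per unit length.

Mehler's formula gives $\sum_n2^{-n}\chi_n(\xi)^2\leq e^{-\xi^2/3}$, and so $|f_k(\xi)|\leq2^{M/2}e^{-\xi^2/6}\|\bc\|$. We may therefore discard all arguments with $|\xi|>R$. The remaining values are summed modulo $Q_y$ in $j$ and transformed by FFTs, at total cost $O(NR^2\Lambda)$. It remains to evaluate one sum $f=\sum_{n<M}c_n\chi_n$ on its progression in $O(R^2\Lambda^2)$ operations.

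\subsection{Local Fourier Series}

Define the weighted Bargmann transform
\begin{equation}
E(\zeta)=e^{-|\zeta|^2/2}\sum_{n<M}c_n\frac{\zeta^n}{\sqrt{n!}} .
\end{equation}
For an integer $a$ with $|a|\leq R$, Eq.~\eqref{gen} and Poisson summation give
\begin{equation}
\sum_{p\in\mathbb Z}f(\xi+pP_0)\,e^{-(\xi+pP_0-a)^2/2}
=\frac{\pi^{1/4}}{P_0}\sum_{\nu\in(2\pi/P_0)\mathbb Z}E\Big(\frac{a-i\nu}{\sqrt2}\Big)e^{i\nu(\xi-a/2)}.
\end{equation}
For $a\leq\xi<a+1$, the terms with $p\neq0$ are negligible, because $|\chi_n|\leq1$. The terms with $|\nu|>R$ are negligible because $|E(\zeta)|\leq2^{M/2}e^{-|\zeta|^2/4}\|\bc\|$, by Cauchy--Schwarz.

Thus $f$ is obtained on each unit interval from a Fourier sum with $O(RP_0)$ terms. This sum is evaluated on the progression by one chirp convolution \cite{Bluestein}. All the intervals together cost $O(R^2P_0\Lambda)$, given $E$ at $O(R^2P_0)$ points of the disc $|\zeta|\leq R$.

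\subsection{Evaluation on Annuli}

We evaluate $E$ by piecewise expansion on annuli, an idea used by Moroz for polynomial evaluation \cite{Moroz}. The numbers $e^{-|\zeta|^2}|\zeta|^{2n}/n!$ are Poisson probabilities with mean $\mu=|\zeta|^2$. Their total mass outside $|n-\mu|\leq t$ is at most $2e^{-t^2/2(\mu+t)}$, and by Cauchy--Schwarz this controls the error of dropping terms.

At the $O(\Lambda P_0)$ points with $|\zeta|<\lceil\sqrt\Lambda\rceil$ we keep $n\leq C\Lambda$ and sum directly. On each annulus $\rho\leq|\zeta|<\rho+1$, with integer $\rho\geq\sqrt\Lambda$, we keep $|n-\rho^2|\leq C\rho\sqrt\Lambda$. There we write $\zeta=\rho\,e^{2\pi il/\rho}e^\omega$, with $l$ an integer and $|\omega|\leq4/\rho$. The retained part of $E$ equals
\begin{equation}
e^{\rho^2\omega+(\rho^2-|\zeta|^2)/2}\sum_{j\geq0}(\rho\omega)^j
\sum_n\tilde c_n\frac1{j!}\Big(\frac{n-\rho^2}\rho\Big)^je^{2\pi iln/\rho},
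\qquad\tilde c_n=\frac{c_n\rho^ne^{-\rho^2/2}}{\sqrt{n!}}.
\end{equation}
The prefactor has modulus at most one, since $2\log x\leq x^2-1$, and $\sum_n|\tilde c_n|\leq\|\bc\|$. The series in $j$ is that of an exponential whose argument has modulus at most $4C\sqrt\Lambda$, so $O(\Lambda)$ terms suffice.

For each $j$, the inner sums for all $l$ are given by one FFT of length $\rho$, after summing modulo $\rho$ in $n$. This costs $O(\rho\Lambda)$. Summing over $j$ and $\rho\leq R$ gives $O(R^2\Lambda^2)$, and each evaluation point costs a further $O(\Lambda)$. The total is $O(R^2\Lambda^2)$, as required.

\subsection{Rounding and the Adjoint}

We have constructed a linear map $\tilde T$ with $\|\tilde T-T_1\|\leq e^{-C_0\Lambda}$. It is a product of a bounded number of sparse matrices and blocks of discrete Fourier transforms, each of norm $e^{O(\Lambda)}$. Hence $O(\Lambda)$ bits make the rounding errors negligible. Applying the adjoint factors in reverse order evaluates $\tilde T^\dagger$ with the same cost and accuracy. Replacing $T_1$ by $\tilde T$ changes $T_1^\dagger(|\psi|^2\psi)$ by $O(n_ge^{-C_0\Lambda}\|\bc\|^3)$. This is below $\epsilon\|\bc\|^3/2$ for large $C_0$, which completes the proof.

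\section{Properties of the Theta Functions}

\subsection{Products Span $V_2$}
\label{app:span}

Let $N\geq3$, and define $\Theta(v)=\sum_pe^{-(v+2pN)^2d^2/4}$. This is a positive multiple of $\vartheta_{\beta'}(\pi v/N)$ for some $\beta'>0$. By Jacobi's product formula it is strictly decreasing on $0\leq v\leq N$.

Fix $J$, and choose $v\equiv J\pmod2$ with $0\leq v\leq N$. In Eq.~\eqref{product}, let $P_j=\xi^n$ for $j\equiv(J+v)/2\pmod N$ and $P'_j=\xi^{n'}$ for $j\equiv(J-v)/2\pmod N$, with all other polynomials zero. Then only the classes $J$ and $J+N$ modulo $2N$ appear in the product. The coefficients of $\xi^{n+n'}$ in $R_J$ and $R_{J+N}$ are $\Theta(v)$ and $\Theta(N-v)$.

Since $N\geq3$, there are at least two admissible values of $v$, and they give different ratios $\Theta(v)/\Theta(N-v)$. A linear combination therefore isolates the term $\xi^{n+n'}$ in the class $J$, up to terms of lower degree. By induction on the degree, the products span $V_2$. Hence the quartic integrands span $\mathcal W$.

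\subsection{The One-Dimensional Rule}
\label{app:gauss}

We prove Eq.~\eqref{gauss} by the classical argument for Chebyshev systems \cite{KS}. Let $\mathcal H$ be the real span of $\vartheta_\beta^{(a)}$ for $0\leq a\leq2M_2-2$.

First, every $h\in\mathcal H$ changes sign at most $2M_2-2$ times around the circle. This rests on the variation-diminishing property of $\vartheta_\beta$ \cite{MSW}, whose proof is short. By Rolle's theorem applied to $e^{\pm z/b}f$, the operators $1\pm b\,\partial_z$ cannot reduce the number of sign changes of a smooth periodic function $f$. Hence
\begin{equation}
e^{\beta\partial_z^2}=\lim_{r\to\infty}(1-\beta\partial_z^2/r)^{-r},
\end{equation}
which is convolution with $\vartheta_\beta/2\pi$, cannot increase that number. Replacing derivatives by difference quotients shows that $h$ is a uniform limit of functions $\vartheta_\beta*f$, where $f$ consists of $2M_2-1$ disjoint narrow bumps, each of one sign. The number of sign changes of such an $f$ is even, and so is at most $2M_2-2$. The bound passes to the limit.

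It follows that a nonzero $h\geq0$ in $\mathcal H$ has at most $M_2-1$ zeros. Otherwise, as $h$ is analytic and $\vartheta_\beta>0$, the function $h-\delta\vartheta_\beta$ would change sign at least $2M_2$ times for small $\delta>0$.

Now let $\mathcal C$ be the cone of finite nonnegative combinations of point evaluations on $\mathcal H$. It is closed, because the circle is compact and $\vartheta_\beta>0$. It therefore contains the average $\mathcal I$ over the circle. Let $\omega_0\geq0$ be the largest number for which $\mathcal I-\omega_0\delta_0\in\mathcal C$, where $\delta_0$ is evaluation at $z=0$. This functional lies on the boundary of $\mathcal C$, so it annihilates some nonzero $h\geq0$ in $\mathcal H$. Its nodes must be zeros of $h$, and there are at most $M_2-1$ of them. Adding the node $z=0$ if $\omega_0>0$, and noting that $\mathcal I[\vartheta_\beta^{(a)}]=\delta_{a0}$, we obtain Eq.~\eqref{gauss}.

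\end{document}
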